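\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\lmax}{\mathcal{L}_{\max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\gap}{gap}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Labeling Problem for Arbitrary Permutation Group Codes under the Infinity Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of permutations of $n$ points yields different codes under the
infinity metric, depending on how the points are labeled. The labeling
problem of Tamo and Schwartz asks for the largest minimal distance that
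can be obtained. We treat this problem for all permutation groups, with
no assumption on order, transitivity, or minimal degree.

Let $D$ be the distinguishing number of the group. We prove that the
optimal distance lies between $(1-o(1))n/(D+1)$ and $(n-1)/(D-1)$,
uniformly as $n/D\to\infty$. Hence it is always $\Theta(n/D)$, and it is
$(1+o(1))n/D$ whenever it tends to infinity and is $o(n)$. It follows
that every transitive group can be relabeled into a code whose rate is
within an absolute constant of the best possible for its distance, and
that every solvable group can be relabeled to distance at least
$(1/6-o(1))n$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ank} modulation \cite{JiaMatSchBru09} stores data in a
flash memory as the permutation formed by the charge levels of $n$
cells. If noise changes every level by a limited amount, then no rank
moves far, and the permutation that is read is close to the stored one
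in the $\ell_\infty$-metric. Codes for this metric, known as
limited-magnitude rank-modulation codes, were constructed in
\cite{TamSch10,KloLinTsaTze10}. More recent bounds on their size appear
in \cite{BerHagMalSud23}.

Several of the basic constructions are subgroups of $S_n$. The minimal
distance of such a \emph{group code} depends on the names of the points.
The group generated by $(1,2)$, $(3,4)$, $(5,6)$ has distance $1$,
whereas its conjugate generated by $(1,4)$, $(2,5)$, $(3,6)$ has
distance $3$. This led Tamo and Schwartz \cite{TamSch12} to pose the
\emph{labeling problem}: find $\lmax(G)$, the largest minimal distance
of a conjugate of $G$.

They solved the problem for transitive cyclic groups, and proved it
NP-hard for codes that need not be groups. They also gave a
probabilistic lower bound, which yields $n-O(\sqrt{n\ln n})$ for the
dihedral groups and the one-dimensional affine groups of prime degree.
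That bound is suited to small groups whose elements move many points.
Its hypothesis fails if $|G|\geq e^{n/2}+1$, and also if $G$ contains
two transpositions. They left open how $\lmax(G)$ depends on the
properties of $G$ in general.

We show that a single classical invariant governs the answer. The
\emph{distinguishing number} $D=D(G)$ is the least number of colors in a
coloring of the points that only the identity preserves
\cite{AlbCol96}. It has been studied extensively in group theory
\cite{Glu83,CamNeuSax84,Ser96,DuyHalMar18}. Our main result is that
every nontrivial $G\leq S_n$ satisfies
\begin{equation}
\label{eq:main}
(1-o(1))\frac{n}{D+1}\leq \lmax(G)\leq \frac{n-1}{D-1},
\end{equation}
where $o(1)$ tends to $0$ as $n/D\to\infty$, uniformly over all groups.
When $D$ also tends to infinity, the two sides agree asymptotically.
For fixed $D$ a gap remains. Part of it is unavoidable, since
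asymptotically every value between $n/D$ and $n/(D-1)$ occurs.

The upper bound is easy, and the work lies in the lower bound, whose
analogue for non-group codes is false. Points of different colors have
to be placed far apart, yet the labels between them must all be given to
other points, which carry colors of their own. We construct labelings
in which this costs almost nothing. The proof does not use the
classification of finite simple groups.

Our constructions start from the interleaving of residue classes in
\cite{TamSch10,KloLinTsaTze10}. One case is handled by a random
labeling, as in \cite{TamSch12}, with a union bound of the kind used for
colorings in \cite{Glu83,CamNeuSax84}. The division into cases by a
minimal normal subgroup, including the treatment of linked alternating
groups, follows the work of Duyan, Halasi and Mar\'oti on colorings
\cite{DuyHalMar18}.

Section \ref{sec:defs} fixes notation and lists the facts we use.
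Section \ref{sec:upper} contains the upper bound and two limiting
examples. In Section \ref{sec:cons} we give the constructions, prove the
main theorem, and apply it to well-known families of groups. Section
\ref{sec:summary} closes with open questions.

\section{Definitions and Notations}
\label{sec:defs}

We write $[n]=\{1,\dots,n\}$, denote the identity by $\iota$, and take
logarithms to base $2$. The distance between $f,g\in S_n$ is
$\max_i|f(i)-g(i)|$, and $d(\cC)$ is the least distance between two
members of a code $\cC\subseteq S_n$.

It is convenient to let groups act on an abstract set $\Omega$ of size
$n$. A \emph{labeling} of a finite set $X$ is a bijection
$l:X\to[|X|]$, which we often specify by ordering $X$. For a nontrivial
permutation group $G$ on $\Omega$, right invariance of the metric gives
\[d(lGl^{-1})=\min_{g\in G,\,g\neq\iota}\ \max_{x\in\Omega}|l(g(x))-l(x)|,\]
and $\lmax(G)$ is the maximum of this quantity over all labelings.

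\begin{definition}
A \emph{$D$-coloring} of $\Omega$ is a map $c:\Omega\to[D]$, not
necessarily onto. It is \emph{distinguishing} for $G$ if $\iota$ is the
only $g\in G$ with $c\circ g=c$. The least $D$ admitting such a coloring
is denoted by $D(G)$.
\end{definition}

If $c$ is distinguishing, the colorings $c\circ g$ are pairwise
distinct, and so
\begin{equation}
\label{eq:order}
|G|\leq D^n.
\end{equation}

\begin{definition}
Let $X\subseteq\Omega$ be $G$-invariant, and let $l$ be a labeling of
$X$. An element $g\in G$ is \emph{$\delta$-short} if
$|l(g(x))-l(x)|<\delta|X|$ for all $x\in X$. A coloring is
\emph{$\delta$-enforceable on $X$} if, for some labeling of $X$, every
$\delta$-short element of $G$ preserves the colors of the points of $X$.
\end{definition}

The inverse of a $\delta$-short element is $\delta$-short. The group
induced on a set $X$ by its setwise stabilizer in $G$ is denoted by
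$G^X$. A \emph{block system} on an invariant set is a partition into
sets of equal size which are permuted by $G$. We allow blocks of size
$1$, and do not require transitivity. A \emph{base} is a set of points
fixed pointwise only by $\iota$.

We use the following standard facts (see \cite{DixMor96}). A minimal
normal subgroup, and each of its nontrivial quotients, is a direct
product of isomorphic simple groups. If these are non-abelian, the
normal subgroups of the product are its subproducts. The orbits of a
normal subgroup of a transitive group form a block system. A
permutation that centralizes a transitive group and fixes a point is the
identity. For $s>6$, any two faithful actions of $A_s$ on $s$ points are
equivalent.

The only deeper result needed for \eqref{eq:main} is the following.

\begin{theorem}[Babai \cite{Bab81,Bab82}]
\label{th:babai}
A primitive group of degree $s$ that does not contain $A_s$ has order at
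most $2^{O(\sqrt{s}\log^2 s)}$.
\end{theorem}

\section{The Distinguishing Number Limits the Distance}
\label{sec:upper}

The upper bound uses the partition of $[n]$ into intervals that
underlies the bound on the size of subgroup codes in \cite{TamSch10}.

\begin{theorem}
\label{th:upper}
Every nontrivial $G\leq S_n$ satisfies
\[\lmax(G)\leq\frac{n-1}{D(G)-1}.\]
\end{theorem}

\begin{IEEEproof}
Let $l$ be a labeling with minimal distance $d$, and give $x$ the color
$\lceil l(x)/d\rceil$. An element preserving this coloring changes every
label by less than $d$, so it is $\iota$. Thus
$D(G)\leq\lceil n/d\rceil\leq (n-1)/d+1$.
\end{IEEEproof}

\begin{example}
\label{ex:range}
Let $G$ be the direct product of $m$ copies of $S_D$, acting on disjoint
$D$-sets and fixing the other $n-mD$ points. Then $D(G)=D$. In any
labeling, one of the $D$-sets has smallest label at least $m$, so
distance $d$ requires $m+(D-1)d\leq n$. Conversely, let
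$d=\lfloor (n-m)/(D-1)\rfloor\geq m$, and label the $i$-th set by
$i,i+d,\dots,i+(D-1)d$. This shows that
\[\lmax(G)=\left\lfloor\frac{n-m}{D-1}\right\rfloor.\]
The choice $m=1$ attains Theorem \ref{th:upper}, and $m=n/D$ gives
$n/D$.
\end{example}

No converse to Theorem \ref{th:upper} holds without the group structure.

\begin{example}
Let $\cC$ consist of $\iota$ and all transpositions $(x,y)$ with
$x\leq n/2<y$. If $c$ colors the two halves of $[n]$ differently, the
colorings $c\circ f$, $f\in\cC$, are pairwise distinct. However, every
labeling gives consecutive labels to some two points from different
halves, so $\lmax(\cC)=1$.
\end{example}

\section{Constructions and Bounds}
\label{sec:cons}

We now turn a distinguishing coloring into a labeling. We first give
four constructions, each of which enforces an arbitrary coloring on an
invariant set of a certain kind. We then show that one of them always
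applies to a constant fraction of the points, and iterate.

Throughout this section we fix $0<\eps<1/3$ and put
$q=\lceil 7/\eps\rceil$. The constants $C_0,C_1,\dots$ may depend on
$\eps$. In the four constructions, $X$ is an invariant set of a
permutation group $G$.

\subsection{The Slots-and-Phases Method}

Three of the constructions divide the labels into consecutive
\emph{slots}, and each slot into $q$ consecutive \emph{phases}.

\begin{lemma}
\label{lem:slots}
Suppose each $x\in X$ has a slot $\sigma(x)\in[R]$ and a phase
$\tau(x)\in[q]$, and each pair in $[R]\times[q]$ is given to at least
$\lambda$ points. Label $X$ in nondecreasing order of $q\sigma+\tau$. If
$|l(x)-l(y)|\leq(q-1)\lambda$ and $\tau(x)\leq\tau(y)$, then
\[\sigma(y)\in\{\sigma(x)-1,\sigma(x)\}.\]
If moreover $\tau(x)=\tau(y)$, then $\sigma(y)=\sigma(x)$.
\end{lemma}

\begin{IEEEproof}
If the values of $q\sigma+\tau$ at $x$ and $y$ differed by $q$ or more,
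at least $(q-1)\lambda$ points would lie strictly between them. Hence
$|q(\sigma(y)-\sigma(x))+\tau(y)-\tau(x)|<q$, which gives both claims.
\end{IEEEproof}

The next lemma fills the slots of one phase evenly, however uneven the
coloring may be.

\begin{lemma}
\label{lem:balance}
Let a nonempty set $Y$ have an $E$-coloring and a partition into parts
of size at most $|Y|/q^2$. Put $E'=E+\lfloor E/q\rfloor$. Then the
points of $Y$ can be assigned to $E'$ slots so that
\begin{enumerate}
\item points in the same part and the same slot have the same color;
\item each slot receives at least $(1-2/q)|Y|/E-1$ points.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $w=\lceil |Y|/(qE)\rceil$. Within each part, cut every color class
into pieces of size $w$ and at most one smaller piece. A part has at
most $E/q$ pieces of size $w$, and hence at most $E'$ pieces. Add empty
pieces so that it has exactly $E'$.

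Place the parts one after another, one piece per slot, matching the
pieces in nonincreasing order of size with the slots in nondecreasing
order of current load. The loads of two slots never differ by more than
$w$, because each new difference is obtained by subtracting two numbers
in $[0,w]$. Every final load is therefore at least
$|Y|/E'-w\geq(1-2/q)|Y|/E-1$.
\end{IEEEproof}

When the orbits are small, they can serve as the parts.

\begin{lemma}
\label{lem:orbits}
Let $C_0=2q^3$. If $|X|\geq C_0D$ and every orbit in $X$ has size at
most $|X|/C_0$, then every $D$-coloring is
$\frac{1-\eps}{D}$-enforceable on $X$.
\end{lemma}

\begin{IEEEproof}
Assign the orbits one by one to the currently smallest of $q$ phases.
The sizes of two phases differ by at most $|X|/C_0$, so each phase has
at least $(1-1/q)|X|/q$ points. Apply Lemma \ref{lem:balance} to each
phase, with $E=D$ and the orbits as parts. Lemma \ref{lem:slots} then
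applies with $\lambda=(1-3/q)|X|/(qD)-1$, and
\[(q-1)\lambda\geq\Bigl(1-\frac4q\Bigr)\frac{|X|}{D}-q
\geq(1-\eps)\frac{|X|}{D}.\]
Every element of $G$ preserves orbits and phases. A
$\frac{1-\eps}{D}$-short element thus preserves slots, and hence colors.
\end{IEEEproof}

If $G$ is transitive, it need not preserve the phases, and the labeling
itself must force a short element to do so. For large blocks we use the
asymmetry in Lemma \ref{lem:slots}: a point that moves to a later phase
cannot move to a later slot. We give blocks of later phases slightly
fewer points in the first slots.

\begin{lemma}
\label{lem:large}
There is a constant $C_1\geq 2$ with the following property. If
$|X|\geq C_1D$, and $X$ has a block system with at least $C_1$ blocks of
size $b\geq C_1$, then every $D$-coloring is
$\frac{1-\eps}{D+1}$-enforceable on $X$.
\end{lemma}

\begin{IEEEproof}
Set $(K,E)=(D,1)$ if $D\leq q^2$, and $(K,E)=(q,\lceil D/q\rceil)$
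otherwise. In both cases $K\leq q^2$ and
\begin{equation}
\label{eq:KE}
D\leq KE,\qquad (K+1)E\leq(1+1/q)^2(D+1).
\end{equation}
Regard the colors as distinct pairs in $[K]\times[E]$. For a block
$\Delta$, let $a(\Delta)\in[K]$ be a first coordinate shared by at least
$b/K$ of its points.

Distribute the blocks as evenly as possible among $2q^3$ \emph{types},
numbered from $1$. All points in blocks of type $j$ get phase
$\lceil j/(2q^2)\rceil$. In a block $\Delta$ of type $j$, \emph{mark}
exactly
\[k(\Delta)=\left\lfloor\frac{b}{K+1}\right\rfloor-(j-1)K-a(\Delta)\]
points whose color has first coordinate $a(\Delta)$. The number
$k(\Delta)$ determines both $j$ and $a(\Delta)$, and a block of larger
type has strictly fewer marked points.

As $C_1\to\infty$ we have $k(\Delta)=(1+o(1))b/(K+1)$, uniformly in $D$.
Hence, for large $C_1$, each phase has at least
\[\Bigl(1-\frac1q\Bigr)\frac{|X|}{q(K+1)}\]
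marked points and at least $K$ times this many unmarked points. Also, a
single type accounts for at most a $1/q^2$ fraction of the marked
points of its phase, and likewise for the unmarked points.

In each phase apply Lemma \ref{lem:balance} twice, with the types as
parts. First apply it to the marked points, colored by their second
coordinates, using the slots $1,\dots,E'$. Then apply it to the unmarked
points, with their $D$ colors, using the next $D+\lfloor D/q\rfloor$
slots. By \eqref{eq:KE}, every slot has, in every phase, at least
\[\frac{(1-3/q)|X|}{q(K+1)E}-1\geq
\frac{(1-5/q)|X|}{q(D+1)}-1=:\lambda\]
points. For large $C_1$ we get $(q-1)\lambda\geq(1-7/q)|X|/(D+1)$. Label
$X$ as in Lemma \ref{lem:slots}.

Let $g$ be $\frac{1-\eps}{D+1}$-short, with $g(\Delta)=\Delta'$. We show
that $g$ preserves colors on $\Delta$. Passing to $g^{-1}$ and
exchanging the two blocks if needed, assume that the phase of $\Delta$
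is at most that of $\Delta'$. By Lemma \ref{lem:slots}, $g$ does not
increase the slot of any point of $\Delta$. It therefore sends marked
points to marked points, and $k(\Delta)\leq k(\Delta')$. This rules out
a later phase for $\Delta'$.

The phases are thus equal, and $g$ preserves slots on $\Delta$. Now
$k(\Delta)=k(\Delta')$, so the two blocks have the same type and
$a(\Delta)=a(\Delta')$. By the first property in Lemma
\ref{lem:balance}, $g$ preserves the colors of the unmarked points and
the second coordinates of the marked points. The marked points of both
blocks have first coordinate $a(\Delta)$, which completes the proof.
\end{IEEEproof}

A block of bounded size has no room for marks. When there are many
colors, we can instead record its phase in the distance between its two
closest points.

\begin{lemma}
\label{lem:small}
For every $b\geq2$ there is a constant $C_2(b)$ with the following
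property. If $D\geq C_2(b)$, $|X|\geq C_2(b)D$, and $X$ has a block
system with blocks of size $b$, then every $D$-coloring is
$\frac{1-\eps}{D}$-enforceable on $X$.
\end{lemma}

\begin{IEEEproof}
Here $o(1)$ refers to $D\to\infty$ with $b$ and $q$ fixed. Choose $R$
coprime to $b$ with $(1+1/q)D\leq R\leq(1+2/q)D$, and identify $[R]$
with $\mathbb{Z}_R$. For a $b$-subset $S$, let $\gap(S)$ be the least
cyclic distance between two of its elements.

Translations act freely on the $b$-subsets, since $\gcd(R,b)=1$. We call
their orbits \emph{necklaces}. A necklace consists of $R$ subsets with
the same gap, and covers each element of $[R]$ exactly $b$ times. At
most $R^{b-1}$ subsets, and hence at most $R^{b-2}$ necklaces, have any
given gap.

List the necklaces in nondecreasing order of gap. From the list take $q$
runs, each of
\[u=\left\lfloor\frac{1}{qR}\binom Rb\right\rfloor-2R^{b-2}\]
consecutive necklaces, skipping $2R^{b-2}$ necklaces between successive
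runs. The subsets in the $j$-th run get phase $j$. Because of the
skipped necklaces, subsets of different phases have gaps that differ by
at least $2$. Arrange the chosen necklaces in $u$ \emph{batches}, each
containing one necklace of every phase, and thus $qR$ subsets.

Let $m=|X|/b$ and $w=\lceil m/(q^2R)\rceil$. Classify the blocks by
their multisets of colors, and cut each class into pieces of $w$ blocks
and at most one smaller piece. Since $b\geq2$, the number of pieces is
at most
\[\binom{D+b-1}{b}+q^2R=(1+o(1))\frac{D^b}{b!},\]
while the number of chosen subsets is $uqR=(1-o(1))R^b/b!$. For large
$D$ we may therefore add empty pieces to have exactly $uqR$.

Sort the pieces in nonincreasing order of size. Match the first $qR$
with the subsets of the first batch, the next $qR$ with those of the
second, and so on. A block whose piece is matched with $S$ gets the
phase of $S$. Its points, in nondecreasing order of color, get as slots
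the elements of $S$ in increasing order.

Let $w_i$ be the smallest size of a piece in batch $i$. The pieces in
batch $1$ have size at most $w$, and those in batch $i+1$ have size at
most $w_i$. Hence $m\leq qR(w+\sum_iw_i)$, and every slot has, in every
phase, at least
\[b\sum_iw_i\geq\Bigl(1-\frac1q\Bigr)\frac{|X|}{qR}-b=:\lambda\]
points. If $|X|\geq q^2bD$, then $(q-1)\lambda\geq(1-5/q)|X|/D$. Label
$X$ as in Lemma \ref{lem:slots}.

Let $g$ be $\frac{1-\eps}{D}$-short, with $g(\Delta)=\Delta'$. As
before, assume that the phase of $\Delta$ is at most that of $\Delta'$.
Each slot in $\Delta$ decreases by $0$ or $1$ under $g$, so the gaps of
the two subsets differ by at most $1$. The phases are therefore equal,
and $g$ preserves slots on $\Delta$. The two blocks then use the same
subset, and so lie in the same piece. Within a piece, the slot of a
point determines its color.
\end{IEEEproof}

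\subsection{Groups with Few Blocks}

The constructions above need many orbits or many nontrivial blocks. We
shall see that a transitive group without them either has a small base
or contains a large alternating group. In the first case a random
labeling works.

\begin{lemma}
\label{lem:random}
For every $D\geq2$ there is a constant $C_3(D)$ with the following
property. Suppose $X$ has a block system with $m\geq C_3(D)$ blocks, on
which $G$ induces a transitive group $H$ with a base of size at most
$m^{0.8}$. Then for every $D$-coloring $c$ there is a labeling of $X$ in
which every $\frac{1-\eps}{D}$-short element fixes each block and
preserves $c$.
\end{lemma}

\begin{IEEEproof}
We first bound the number $N_s$ of elements of $H$ that move exactly
$s>0$ blocks. Let $B$ be a base of size $\beta\leq m^{0.8}$, and let $h$
be such an element. For a uniformly random $v\in H$, the base $v(B)$
contains on average $s\beta/m$ blocks moved by $h$. It always contains
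at least one, so $s\geq m^{0.2}$.

Put $j=\lfloor 2s\beta/m\rfloor$. By Markov's inequality and averaging,
there is a base $v(B)$ in which at least half of the $N_s$ elements move
at most $j$ blocks each. Each of these elements is determined by a list
of $j$ pairs, each consisting of a block and its image. Thus
\begin{equation}
\label{eq:count}
N_s\leq 2m^{2j}\leq 2\bigl(m^{4m^{-0.2}}\bigr)^s.
\end{equation}

Let $\eta=\eps/(4D)$. Choose independent uniform $\theta_\Delta\in[0,1)$,
one for each block. For $x\in\Delta$ let $\varphi(x)$ be the fractional
part of $\theta_\Delta+c(x)/D$, and label $X$ in nondecreasing order of
$\varphi$. For fixed $y\in[0,1]$, the fraction of points with
$\varphi(x)<y$ is an average of $m$ independent $[0,1]$-valued variables
of mean $y$. Apply Chebyshev's inequality, with deviation $\eta/2$, on a
fixed grid of mesh at most $\eta/2$. With probability tending to $1$ as
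$m\to\infty$, we obtain $|l(x)/|X|-\varphi(x)|\leq\eta$ for all $x$. In
this event every $\frac{1-\eps}{D}$-short element $g$ satisfies
\begin{equation}
\label{eq:phi}
|\varphi(g(x))-\varphi(x)|<1/D-2\eta\qquad\text{for all }x\in X.
\end{equation}

Let $\mu(\Delta)$ be the minimum of $\varphi$ on $\Delta$. If $g$
satisfies \eqref{eq:phi} and induces $h\in H$, then
\begin{equation}
\label{eq:mu}
|\mu(h(\Delta))-\mu(\Delta)|<1/D-2\eta\qquad\text{for all }\Delta.
\end{equation}
Each value of $\varphi$ is uniform, and the values on one block are
congruent modulo $1/D$. So each of the events $\mu(\Delta)<\eta$ and
$\mu(\Delta)\geq1/D-\eta$ has probability at least $\eta$.

An element $h$ that moves $s$ blocks has at least $s/3$ disjoint pairs
$\{\Delta,h(\Delta)\}$ of distinct blocks. It thus satisfies
\eqref{eq:mu} with probability at most $(1-\eta^2)^{s/3}$. By
\eqref{eq:count},
\[\sum_{s\geq m^{0.2}}N_s(1-\eta^2)^{s/3}\to0\qquad\text{as }m\to\infty.\]
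For large $m$ there is therefore an outcome in which every short element
satisfies \eqref{eq:phi} and fixes all blocks. Within a block, different
colors have values of $\varphi$ at least $1/D$ apart, so such an element
preserves $c$.
\end{IEEEproof}

\begin{lemma}
\label{lem:normal}
Let $M$ be a permutation group on a set $\Gamma$ of sufficiently large
size $s$. Suppose $M$ has a transitive normal subgroup
$N=T_1\times\dots\times T_t$, where the $T_i$ are isomorphic simple
groups. Then either $N=\alt(\Gamma)$, or $M$ has a base of size at most
$s^{0.7}$.
\end{lemma}

\begin{IEEEproof}
Suppose first that $\log|T_1|>s^{0.6}$. The orbits of $T_1$ have equal
size, so $T_1$ is faithful on each of them. In any one orbit, choose a
system of $\nu\geq2$ blocks on which $T_1$ is primitive. By Theorem
\ref{th:babai}, $T_1$ acts on these blocks as $A_\nu$, and its order
forces $\nu>2\sqrt s$. The stabilizer $A_{\nu-1}$ of a block is
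transitive on that block, which has at most $s/\nu<\nu-1$ points. Hence
the blocks are singletons.

So $T_1$ acts as the full alternating group on each of its $s/\nu<\nu$
orbits. A second factor $T_2\cong A_\nu$ would permute these orbits,
necessarily trivially, and would centralize the alternating group on
each. It would then fix every point. Thus $t=1$ and $N=\alt(\Gamma)$.

Now suppose that $\log|T_1|\leq s^{0.6}$. Build a transitive subproduct
by repeatedly adding a factor that enlarges the orbits. Each step at
least doubles their common size, so at most $\log s$ factors are used.
The product of the other factors centralizes a transitive group, and has
order at most $s$. Hence $\log|N|\leq(1+s^{0.6})\log s$. Fixing points
one at a time gives a base $B$ for $N$ with $|B|\leq\log|N|$.

Next, some $k\leq3\log s$ elements $v_1,\dots,v_k\in N$ generate a
transitive group. Indeed, suppose the elements chosen so far generate a
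group with $r\geq2$ orbits. At least $r-1$ of these have size at most
$s/2$, and a random element of $N$ preserves each such orbit with
probability at most $1/2$. Some element therefore fails to preserve at
least $(r-1)/2$ orbits. Adding it lowers the number of orbits by at
least $(r-1)/4$, so $r-1$ is multiplied by at most $3/4$.

If $g\in M$ fixes $B\cup v_1(B)\cup\dots\cup v_k(B)$ pointwise, then the
elements $g^{-1}v_ig$ and $v_i$ of $N$ agree on $B$, and so are equal.
Thus $g$ centralizes a transitive group and fixes a point, which gives
$g=\iota$. We have found a base for $M$ of size at most
$(1+3\log s)|B|\leq s^{0.7}$.
\end{IEEEproof}

\begin{definition}
A transitive group is of \emph{alternating type} if it has a block
system $\Gamma_1,\dots,\Gamma_k$, with $k<C_1$ and $|\Gamma_1|>6$, such
that $N=\alt(\Gamma_1)\times\dots\times\alt(\Gamma_k)$ is a minimal
normal subgroup.
\end{definition}

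In such a group $N$ has trivial centralizer, so every nontrivial normal
subgroup contains $N$. Moreover, the index of $N$ is at most $2^kk!$.

\begin{lemma}
\label{lem:few}
There is a constant $C_4$ with the following property. Let $H$ be
transitive of degree $m\geq C_4$, and suppose that every block system
with blocks of size at least $2$ has fewer than $C_1$ blocks. Then $H$
has a base of size at most $m^{0.8}$, or is of alternating type.
\end{lemma}

\begin{IEEEproof}
Let $N$ be a minimal normal subgroup. Its orbits
$\Gamma_1,\dots,\Gamma_k$ form a block system, so $k<C_1$ and $s=m/k$ is
large. Apply Lemma \ref{lem:normal} to $H^{\Gamma_1}$ and
$N^{\Gamma_1}$. If $H^{\Gamma_1}$ has a base of size at most $s^{0.7}$,
then one translate of it in each block gives a base for $H$, of size at
most $C_1m^{0.7}\leq m^{0.8}$.

Otherwise $N$ induces $\alt(\Gamma_i)$ on every $\Gamma_i$. It is then a
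product of copies of $A_s$, exactly one of which acts nontrivially on
any given $\Gamma_i$. Suppose some factor acts nontrivially on two
orbits. These two actions are equivalent, so two distinct points have
the same stabilizer in $N$. Equality of stabilizers in $N$ then defines
a block system for $H$ with blocks of size at least $2$. Each block
meets $\Gamma_1$ at most once, so there are at least $s\geq C_1$ blocks,
a contradiction. Hence $N=\prod_i\alt(\Gamma_i)$.
\end{IEEEproof}

\subsection{Labeling an Arbitrary Group}

So far the coloring was arbitrary. We now use the assumption that it is
distinguishing in order to deal with orbits of alternating type.

\begin{lemma}
\label{lem:step}
There are constants $\gamma>0$ and $C_5$ with the following property.
Let $c$ be a distinguishing $D$-coloring, $D\geq2$, for a permutation
group $G$ on $n\geq C_5D$ points. Then $c$ is
$\frac{1-\eps}{D+1}$-enforceable on some invariant set of size at least
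$\gamma n$.
\end{lemma}

\begin{IEEEproof}
Let $C_2\geq2$ be an upper bound for $C_2(b)$ over $2\leq b\leq C_1$,
and let $C_3$ be an upper bound for $C_3(D)$ over $2\leq D\leq C_2$. Put
$\gamma=1/(C_0C_1)$, and take $C_5$ sufficiently large in terms of
$C_0,\dots,C_4$. Assume that no set as required exists.

We first claim that, for every orbit $O$ with $|O|\geq\gamma n$, the
group $G^O$ is of alternating type and $D\geq C_2$. Among the block
systems on $O$ with at least $C_1$ blocks, choose one with the largest
block size $b$. By Lemma \ref{lem:large}, $b<C_1$. By Lemma
\ref{lem:small},
\begin{equation}
\label{eq:either}
b=1\qquad\text{or}\qquad D<C_2.
\end{equation}
The group $H$ induced on the blocks has degree at least $\gamma n/C_1$.
By the maximality of $b$, Lemma \ref{lem:few} applies to it.

Suppose $H$ has the small base given by that lemma. If $D<C_2$, Lemma
\ref{lem:random} enforces $c$ on $O$. If $b=1$, we apply Lemma
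\ref{lem:random} to any $2$-coloring, and find a labeling in which every
$\frac{1-\eps}{2}$-short element fixes $O$ pointwise. Both conclusions
contradict our assumption.

Hence $H$ is of alternating type, and contains an alternating group of
degree $s\geq\gamma n/C_1^2$. By \eqref{eq:order}, $D^n\geq s!/2$. Since
$n$ is large, this gives $D\geq C_2$. Now \eqref{eq:either} gives $b=1$,
and the claim follows.

By Lemma \ref{lem:orbits}, some orbit $O$ has more than $n/C_0$ points.
So $D\geq C_2$, and $G^O$ is of alternating type, with
$N=\prod_i\alt(\Gamma_i)$ and $|\Gamma_1|\geq\gamma n$.

We show next that the kernel of the action on some other orbit $O'$ acts
trivially on $O$. If not, each of these kernels induces on $O$ a group
containing $N$. This property passes to the intersection of two normal
subgroups $A$ and $B$, because $[A,B]\leq A\cap B$ and $[N,N]=N$. It
follows that $G$ contains $N$, acting trivially outside $O$. The same is
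of course true if $O$ is the only orbit. But $|\Gamma_1|>2D$, so three
points of $\Gamma_1$ share a color, and a $3$-cycle on them preserves
$c$. This is impossible, and so $O'$ exists.

Now $G^O$ is a quotient of $G^{O'}$, so $|O'|!\geq|\Gamma_1|!/2$ and
$|O'|\geq|\Gamma_1|\geq\gamma n$. By the claim, $G^{O'}$ is of
alternating type. Its proper quotients have order at most
$2^{C_1}C_1!<|G^O|$, and therefore the actions on $O$ and $O'$ have the
same kernel.

Identify $G^O$ with $G^{O'}$. Their unique minimal normal subgroup is
$N$. Each simple factor of $N$ acts naturally on one block of $O$ and on
one block of $O'$, and fixes the other points of $O\cup O'$. The two
natural actions are equivalent. Equality of stabilizers in $N$ thus
matches the points of $O$ bijectively with those of $O'$, and the
resulting pairs form a block system on $O\cup O'$. Since $D\geq C_2$,
Lemma \ref{lem:small} enforces $c$ on $O\cup O'$, a contradiction.
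\end{IEEEproof}

We can now prove the main result of the paper.

\begin{theorem}
\label{th:main}
For every $\eps_0>0$ there is a constant $C$ such that every nontrivial
group $G\leq S_n$ with $n\geq C\cdot D(G)$ satisfies
\[(1-\eps_0)\frac{n}{D(G)+1}\leq\lmax(G)\leq\frac{n-1}{D(G)-1}.\]
\end{theorem}

\begin{IEEEproof}
The upper bound is Theorem \ref{th:upper}. For the lower bound assume
$\eps_0<1$, and put $\eps=\eps_0/3$, $D=D(G)$, and
$\delta=(1-\eps)/(D+1)$. Let $c$ be a distinguishing $D$-coloring, and
take $C\geq C_5/\eps$.

We construct disjoint sets $X_1,X_2,\dots$ and subgroups
$G=G_0\geq G_1\geq\cdots$, such that $G_i$ preserves each of
$X_1,\dots,X_i$ and the colors on them. Let $\Omega_i$ be the complement
of $X_1\cup\dots\cup X_i$. An element of $G_i$ that preserves $c$ on
$\Omega_i$ preserves it everywhere. Hence $c$ restricts to a
distinguishing coloring for the group induced by $G_i$ on $\Omega_i$.

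As long as $|\Omega_i|>\eps n$, Lemma \ref{lem:step} provides a
$G_i$-invariant set $X_{i+1}\subseteq\Omega_i$ of size at least
$\gamma\eps n$, and a labeling $l_{i+1}$ of it in which every
$\delta$-short element of $G_i$ preserves colors. Let $G_{i+1}$ consist
of the elements of $G_i$ that preserve $c$ on $X_{i+1}$. The process
stops after $r\leq1/(\gamma\eps)$ steps, and $X=X_1\cup\dots\cup X_r$
has at least $(1-\eps)n$ points. Put $d=\lfloor\delta|X|\rfloor-r$. For
large $C$ we have $d\geq1$ and
\[d\geq(1-\eps)^2\frac{n}{D+1}-r-1\geq(1-\eps_0)\frac{n}{D+1}.\]

Give $x\in X_i$ the key $l_i(x)/|X_i|$, and order $X$ by keys, breaking
ties arbitrarily. If two keys differ by at least $\delta$, then each
$X_j$ has at least $\delta|X_j|-1$ keys strictly between them. The two
points are then separated by at least $d$ others.

For each $j\in[D]$, insert the points of $\Omega_r$ of color $j$
immediately after the $(jd)$-th point of $X$. This is possible since
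$Dd\leq|X|$. The insertions do not decrease distances within $X$, and
points of $\Omega_r$ with different colors are separated by at least $d$
others. Let $l$ be the resulting labeling of all $n$ points.

Suppose $g\in G$ changes every label by less than $d$. If
$g\in G_{i-1}$, then $g$ preserves $X_i$ and is $\delta$-short for
$l_i$, so $g\in G_i$. By induction $g\in G_r$. In particular $g$
preserves $\Omega_r$, and by the placement of its points, $g$ preserves
the colors there as well. Thus $g$ preserves $c$, and $g=\iota$. This
proves that $d(lGl^{-1})\geq d$.
\end{IEEEproof}

\begin{corollary}
\label{cor:asym}
There is an absolute constant $\kappa>0$ such that
\[\kappa\frac{n}{D(G)}\leq\lmax(G)\leq2\frac{n}{D(G)}\]
for every nontrivial $G\leq S_n$. Along any sequence of groups with
$\lmax(G)\to\infty$ and $\lmax(G)=o(n)$,
\[\lmax(G)=(1+o(1))\frac{n}{D(G)}.\]
\end{corollary}

\begin{IEEEproof}
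The upper bound follows from Theorem \ref{th:upper}, as $D(G)\geq2$. For
the lower bound use Theorem \ref{th:main} with $\eps_0=1/2$ if
$n\geq C\cdot D(G)$, and use $\lmax(G)\geq1$ otherwise. In the second
claim, these bounds show that both $n/D(G)$ and $D(G)$ tend to infinity,
and Theorem \ref{th:main} applies with every $\eps_0$.
\end{IEEEproof}

Known bounds on distinguishing numbers now become results about codes.
Duyan, Halasi and Mar\'oti \cite[Theorem 1.2]{DuyHalMar18} proved that
$|G|^{1/n}<D(G)\leq48|G|^{1/n}$ for every transitive group of degree
$n>1$. Their proof does use the classification of finite simple groups.

\begin{corollary}
Every transitive $G\leq S_n$, $n>1$, satisfies
\[\frac{\kappa}{48}\cdot\frac{n}{|G|^{1/n}}\leq\lmax(G)\leq\frac{2n}{|G|^{1/n}}.\]
Moreover, every code $\cC\subseteq S_n$ with $d(\cC)\geq\lmax(G)$,
whether or not it is a group, satisfies
\[\frac{\log|\cC|}{n}\leq\frac{\log|G|}{n}+\log\frac{96}{\kappa}.\]
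\end{corollary}

\begin{IEEEproof}
The first claim follows from Corollary \ref{cor:asym}. For the second
put $d=\lmax(G)$. A codeword $f$ is determined by the numbers
$\lceil f(i)/d\rceil$, so $|\cC|\leq(2n/d)^n\leq(96/\kappa)^n|G|$.
\end{IEEEproof}

Thus any transitive group, once it is suitably labeled, is within a
bounded number of bits per cell of an optimal code. Since $|G|$ can be
computed from generators in polynomial time \cite{FurHopLuk80}, the
corollary also gives an efficient constant-factor approximation of
$\lmax(G)$ for transitive groups.

\begin{corollary}
Every nontrivial solvable $G\leq S_n$ satisfies
$\lmax(G)\geq(1/6-o(1))n$, uniformly as $n\to\infty$.
\end{corollary}

\begin{IEEEproof}
Seress \cite{Ser96} proved that $D(G)\leq5$ for every solvable
permutation group. Apply Theorem \ref{th:main}.
\end{IEEEproof}

\begin{example}
Let $G=S_a\wr S_m$ be the group of all permutations that preserve a
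partition of $n=am$ points into $m$ blocks of size $a$. A coloring is
distinguishing exactly when each block receives $a$ different colors and
no two blocks receive the same set of colors. So $D(G)$ is the least $D$
with $\binom Da\geq m$. For the hyperoctahedral group, where $a=2$, we
have $D(G)=(1+o(1))\sqrt n$, and therefore
\[\lmax(S_2\wr S_{n/2})=(1+o(1))\sqrt n.\]
\end{example}

\section{Summary}
\label{sec:summary}

We have shown that the best minimal distance of a group code is
controlled by its distinguishing number $D$: for every permutation
group, $n/\lmax(G)$ lies between $D-1$ and $(1+o(1))(D+1)$ as
$n/D\to\infty$. This determines $\lmax(G)$ up to an absolute constant
factor in all cases, and asymptotically whenever it tends to infinity
and is $o(n)$.

Two questions remain. We do not know whether $D+1$ can be replaced by
$D$ in Theorem \ref{th:main}, which would be best possible by Example
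\ref{ex:range}. The extra color is spent only on the marked points in
Lemma \ref{lem:large}. Also, our proof starts from a distinguishing
coloring and passes to stabilizers of colorings. We do not know whether
a labeling of comparable distance can be found in polynomial time from
generators of the group.

\end{document}
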